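# How to build a quantum electron star of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct horizonless electron stars in global AdS₄ whose source is the renormalized ground state of a massless Dirac field, Dirac sea included. They satisfy the semiclassical Einstein and Maxwell equations to any prescribed order in the couplings. If $q^4L^2/\kappa^2>27\pi^2$, the construction works at every chemical potential, with an error that is uniform in the volume. The large stars have a Lifshitz interior.

## 1 Introduction

How large can a star of quantized, charged fermions be in anti de Sitter (AdS) space? Such a star is dual to a metal at chemical potential $\mu$ on a sphere of radius $R$. A sharp Fermi surface requires $\mu R\to\infty$ at fixed couplings, so the question concerns the thermodynamic limit of the metal.

Allais and McGreevy [1] obtained gravitating stars of this kind numerically. Their iteration failed at finite $\mu R$, close to a singularity of the Thomas-Fermi equations, and they expected larger stars to contain a horizon or a singularity. They also asked why the Thomas-Fermi approximation worked so well for a massless field. We address both points analytically.

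### 1.1 The problem

We set the AdS radius $L$ to one and take the fermion to be massless, as in the solutions of [1]. The equations are

$$\nabla_\mu F^{\mu\nu}=q^2J^\nu,\qquad G_{\mu\nu}-3g_{\mu\nu}=\kappa^2\big(T_{\mu\nu}+T^{(A)}_{\mu\nu}\big).\tag{1}$$

Here $T^{(A)}$ is the Maxwell stress tensor. The currents $J$ and $T$ are renormalized expectation values in the ground state of the Dirac field, and they depend nonlocally on the background. We look for backgrounds

$$ds^2=-\beta(l)^{-2}dt^2+dl^2+r(l)^2d\Omega_2^2\tag{2}$$

with electrostatic potential $\Phi(l)$, regular at $l=0$, with $\beta r\to R$ and $\Phi\to\mu$ at infinity. Positive $\Phi$ attracts particles. We trade the couplings for

$$\epsilon=\frac{\kappa}{qL},\qquad \lambda=\frac{q^4L^2}{\pi^2\kappa^2},$$

so that $q^2=\pi^2\lambda\epsilon^2$ and $\kappa^2=\pi^2\lambda\epsilon^4$.

Hartnoll and Tavanfar [2] treated the fermions as a fluid in the regime $\epsilon\ll1$, $\lambda\sim1$, and found planar stars with Lifshitz interiors. The WKB argument for that description is developed in [3]. Acito and Grandi [4] recently computed fluid stars in global AdS. Numerical families that approach a planar solution at strong enough coupling are known for fluid stars in the AdS soliton [5] and for charged scalars in global AdS [6].

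Quantized fermions were treated in a frozen metric in [7, 8]. Chagnet, Đukić, Čubrović and Schalm [9] included gravity numerically, using an external soft wall and omitting the Dirac sea. Their interiors are AdS, and they leave the Lifshitz quantum star open.

Existence theorems that keep vacuum polarization are known in simpler settings, such as flat space with a cutoff [10] and the Einstein static universe [11].

### 1.2 This paper

Fix $\lambda>27$ and an integer $N$. We prove that, for small $\epsilon$ and **every** $\mu R$, there is a smooth horizonless background on which (1) holds pointwise with error at most $\epsilon^N$. The required smallness of $\epsilon$ does not depend on $\mu R$. The currents are the exact ones. For $\lambda\le27$ we obtain the same accuracy over the range of $\epsilon\mu R$ covered by the fluid stars connected to AdS. We do not prove that the error can be made to vanish.

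As in [1], there are two tasks.

1. Given a background, control the currents. We do this in §2, with bounds that hold up to the AdS boundary.
2. Given the departure of the currents from their fluid values, solve for the background. We do this in §3 and then join the two steps with a fixed point theorem.

The theorem is stated in §4. An estimate for a model Green's function is proved in Appendix A. Throughout, constants $c$ and $C$ are independent of $\epsilon$ and $\mu R$, the symbol $\asymp$ means comparable up to such constants, and $\langle r\rangle=\sqrt{1+r^2}$.

## 2 Control of the fermionic currents

### 2.1 States and renormalization

By conformal invariance the Dirac Hamiltonian is $H=H_0-\Phi$, where $H_0$ is the Dirac operator of the optical metric $\beta^2(dl^2+r^2d\Omega_2^2)$. In this metric space is a compact ball.

At zero mass the boundary condition of [1] is the bag condition $\Gamma\psi=\psi$. The Hermitian involution $\Gamma$ anticommutes with the normal Dirac matrix and commutes with the tangential ones. This condition is elliptic and invariant under charge conjugation. It makes $H$ self-adjoint with discrete spectrum.

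A *ground state* is a rotation invariant occupation operator $\Pi$ with

$$\mathbf 1_{H<0}\le\Pi\le\mathbf 1_{H\le0}.$$

Thus levels lying exactly at the Fermi energy may be partly filled. The Euclidean Green's function is

$$G(\tau)=e^{-\tau H}\big(\theta(\tau)-\Pi\big),\qquad \|G(\tau)\|\le1.\tag{3}$$

We renormalize by point splitting, as in [1], and use these standard properties [1, 12].

**(R1)** The currents are traces of $G$ and $\partial G$ at points separated in Euclidean time, minus a local expression, in the limit of zero separation. The local expression is a smooth function of the background and up to four of its derivatives. It scales homogeneously, apart from a logarithm of the proper separation whose coefficient vanishes in flat space with constant potential.

**(R2)** The currents are covariant and gauge invariant. Under charge conjugation $J$ is odd and $T$ is even. The current $J$ is conserved, and the divergence of $T$ is the Lorentz force.

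**(R3)** Both currents vanish in the AdS vacuum, once a fixed multiple of $g_{\mu\nu}$ is absorbed in the cosmological constant.

Symmetry and conservation leave only a charge density, an energy density, and radial and transverse pressures. We write $n_q$ for $\epsilon q^2$ times the first, and $\rho_q,p_q,p_q^\perp$ for $\kappa^2$ times the others.

### 2.2 A class of backgrounds

With a dot for $d/dl$, define

$$u=\epsilon\beta\Phi,\quad E=\epsilon\beta\dot\Phi,\quad h=\frac{\dot r}{r},\quad g=-\frac{\dot\beta}{\beta},\quad a=1+r^{-2}-h^2,\quad b=2hg-2.$$

The local Fermi momentum is $u/\epsilon$, and $a=b=0$ in AdS. The relevant local length is the shorter of the Fermi wavelength and the AdS radius. We therefore set

$$\sigma=\frac{\epsilon}{\epsilon+u},\qquad \xi=\int_0^l\frac{dl}{\sigma},\qquad \Lambda=\epsilon^{-1/24},\qquad Y=\epsilon\mu R.$$

Functions of $\xi$ are extended through the center by parity. Fix an integer $K\ge3$. We call a smooth background with $\mu R\ge1/2$ *admissible* if:

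**(B1)** $0<u\le C$, $h\ge1/C$, $|E|\le Cu^2$, and $|a|+|b|\le Cu^3$.

**(B2)** For some $r_s\ge0$, we have $u\ge1/C$ when $r<r_s$, and $u\asymp Y/\langle r\rangle$ when $r\ge r_s$.

**(B3)** For $k\le K+12$, the $k$th $\xi$-derivatives of $E/u^2$, $a/u^3$ and $b/u^3$ are at most $C\Lambda^{\max(k-K,0)}$.

These conditions allow structure on the scale of the Fermi wavelength, such as Friedel oscillations. They imply $|g|\le C$. We also have the identities

$$\partial_\xi\ln\beta=-\sigma g,\qquad \partial_\xi\ln\Phi=\sigma E/u,\qquad \dot r^2=\langle r\rangle^2-ar^2,$$

from which two further facts follow.

First, take a ball whose radius is a fixed multiple of $\sigma$, and measure lengths in units of $\sigma$. On this ball,

$$\text{background}=\text{flat space with constant potential}+O(\sigma+\epsilon^{1/2})\quad\text{in }C^{K+11}.\tag{4}$$

Indeed, the rescaled spatial curvature and the gradients of $\ln\beta$ and $\ln\Phi$ all carry a factor $\sigma$. In their derivatives, each large factor from (B3) is at most $\Lambda^{12}=\epsilon^{-1/2}$ and is accompanied by $\sigma u\le\epsilon$. At the center one uses Cartesian coordinates.

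Second, integrating inward from infinity gives, for $r\ge r_s$,

$$\ln\frac{\beta\langle r\rangle}{R}=O(u^3),\qquad \ln\frac{\dot r}{\langle r\rangle}=O(u^3),\qquad \ln\frac{\Phi}{\mu}=O(u).\tag{5}$$

These estimates can be differentiated $K$ times in $\xi$, or $K+12$ times at the cost of a factor $\epsilon^{-1/2}$.

**Proposition 1.** Fix $0<\delta<1$. For small $\epsilon$, every ground state on an admissible background satisfies

$$\left|\partial_\xi^k\left(\frac{n_q}{u^3},\frac{\rho_q}{u^4},\frac{p_q}{u^4},\frac{p_q^\perp}{u^4}\right)\right|\le C\left(1+\frac{\epsilon}{u}\right)^{1+\delta},\qquad k\le K+1.\tag{6}$$

On any region $u\ge c>0$, the four ratios tend to $\lambda/3$, $\lambda/4$, $\lambda/12$, $\lambda/12$ as $\epsilon\to0$. The convergence holds with $K$ derivatives and is uniform in the background and the state.

The rest of this section is the proof.

### 2.3 Separating the short-distance part

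Fix a point $y$ at $\tau=0$ and a small constant $\vartheta$. Rescale time so that $\Phi(y)=\vartheta$, and measure lengths in the resulting optical metric. Let $\zeta$ be the smaller of 1 and the distance from $y$ to the boundary. Since $|g|\le C$, that distance is at least $u/(C\vartheta\epsilon)$. By (5) it is comparable to $u/(\vartheta\epsilon)$ when $r\ge r_s$. Hence

$$\zeta\asymp\frac{u}{u+\epsilon},\qquad \frac{\zeta}{\beta(y)}\asymp\sigma.$$

Let $\hat J=J/\beta^3$ and $\hat T=T/\beta^4$, in orthonormal components. The ratios in (6) are $\pi^2\lambda\hat J/\Phi^3$ and $\pi^2\lambda\hat T/\Phi^4$. We must therefore bound $\hat J$, $\hat T$ and their derivatives $(\zeta\partial)^k$ by $C\zeta^{-1-\delta}$.

Pass to the gauge in which the potential vanishes at $y$. Then $G$ inverts $P=\partial_\tau+H+\vartheta$, and (3) becomes $\|G(\tau)\|\le e^{\vartheta|\tau|}$. This is the only global information about the state that the bounds require.

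We compare $P$ with a model. If $\zeta=1$, let $X=S^1\times\mathbb R^3$. If $\zeta<1$, let $X=S^1\times\mathbb R^3_+$, with the bag condition. The circle has unit length, and spinors are antiperiodic on it. Let $P_\flat$ be the flat operator on $X$, and let

$$V=v^\mu\partial_\mu+v$$

be $P-P_\flat$ times a fixed spatial cutoff. The cutoff equals one within distance $1/2$ of $y$ in the first case, and within distance 2 in the second.

Put $\omega(x)=\min(1,\zeta+|x-y|)$, and let $B$ be the ball of radius $\zeta/8$ about $y$. Define

$$\|V\|_w=\sup_X\,\omega^{-w}\big(|v^\mu|+\omega|v|\big)+\zeta^{-w}\big\|(v^\mu,\zeta v)\big\|_{C^8(B)},$$

where the last norm is taken in the coordinates $(x-y)/\zeta$. Let $G_V(x,y)$ be the kernel of $(P_\flat+V)^{-1}$. Let $\mathcal F(V)$ collect the constant terms in the expansions of $\zeta^3G_V$ and $\zeta^4\partial_xG_V$ at time separation $\pm\zeta s$, as $s\to0$.

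**Lemma 2.** There is $c(\delta)>0$ such that, for $\|V\|_0\le c(\delta)$, the inverse of $P_\flat+V$ is uniformly bounded on $L^2$, and

$$\big|d^k\mathcal F(V)[V_1,\dots,V_k]\big|\le C_k\,\zeta^{w_1+\dots+w_k}\prod_i\|V_i\|_{w_i}\tag{7}$$

whenever $k\ge0$, $w_i\ge0$ and $\sum w_i\le3-\delta$.

The proof is in Appendix A. Our $V$ has $\|V\|_0\le C\vartheta+o(1)$ as $\epsilon\to0$. For $u(y)\ge\epsilon$ this follows from (4). For $u(y)<\epsilon$ it follows from (5), because the optical metric of AdS is a hemisphere whose radius is about $\mu R/\vartheta$. We fix $\vartheta$ so that the lemma applies.

Now consider $G_{\rm reg}=G-G_V$ on the region where the cutoff equals one and $|\tau|<1/4$. It is a bounded operator on $L^2$. It solves the homogeneous equation and the boundary condition in its first argument, and their adjoints in the second.

By (5), $P$ has Lipschitz leading coefficients and bounded lower ones up to the boundary. Local elliptic estimates [13] therefore bound the supremum of a solution by its $L^2$ norm. Applying them in each argument gives $|G_{\rm reg}|\le C$ near $y$. Interior estimates on $B$ then give

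$$|\partial_x^j\partial_{x'}^kG_{\rm reg}|\le C\zeta^{-j-k},\qquad j+k\le K+3.\tag{8}$$

By (R1), it follows that

$$\zeta^3\hat J=\mathcal J+O(\zeta^3),\qquad \zeta^4\hat T=\mathcal T+O(\zeta^3).\tag{9}$$

Here $\mathcal J$ and $\mathcal T$ are affine in $\mathcal F(V)$, with coefficients that are smooth local functions of the rescaled background. These coefficients are bounded. In particular, the logarithm in (R1) contributes $O\big((\sigma+\epsilon^{1/2})(1+|\ln\sigma|)\big)$ by (4), and the constant in (R3) contributes $O(\sigma^4)$.

To differentiate (9) in the position of the point, pull the model back by a flow supported in $B$ that translates a neighborhood of $y$ at speed $\zeta$. This turns a motion of the point into a curve of operators. By (4) and (5), the curve has $K+1$ bounded derivatives in $\|\cdot\|_0$. Lemma 2 bounds the corresponding derivatives of $\mathcal J$ and $\mathcal T$, and (8) bounds those of the remainders. Notice that the number of extra derivatives required of the background does not grow with $K$.

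### 2.4 Away from the boundary

When $\zeta=1$, the preceding bounds prove (6).

For the limit, take any sequence with $\epsilon\to0$ and $u(y)\ge c$. By (4), the background converges on every optical ball about $y$ to flat space with potential $\vartheta$. By finite propagation speed, $e^{itH}\psi$ converges for each test spinor $\psi$ and each $t$. The spectral measures therefore converge weakly.

The limiting measure has no atom at zero energy. So $G$ converges weakly to the Green's function of the flat Fermi sea, however the zero modes are filled. Also $\|V\|_0\to0$, so $G_V$, $\mathcal J$ and $\mathcal T$ converge to their flat values. Hence $G_{\rm reg}$ converges weakly, and by (8) it converges in $C^1$ near $y$.

The currents thus tend to those of the flat Fermi sea, which has density $\vartheta^3/3\pi^2$, energy density $\vartheta^4/4\pi^2$ and pressure $\vartheta^4/12\pi^2$. The convergence is uniform because the sequence was arbitrary. Interpolation with the bound on $K+1$ derivatives gives convergence of $K$ derivatives.

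### 2.5 Near the boundary

When $\zeta<1$ we need cancellations. Write $V=V_0+V_1+V_2$, where $V_0$ describes global AdS, $V_1$ is the change in the metric, and $V_2$ is the potential. On the support of the cutoff $u\le C\epsilon\omega$, so (5) gives

$$\|V_1\|_3+\|V_2\|_2\le C\epsilon^{1/2}.$$

Let $\mathcal J(t_1,t_2)$ and $\mathcal T(t_1,t_2)$ be evaluated on $V_0+t_1V_1+t_2V_2$, with the local data interpolated in the same way. Those data change by $O(\zeta^3)$ with $t_1$ and by $O(\zeta^2)$ with $t_2$.

Apply (7) with weight $3-\delta$ for $V_1$. For $V_2$, use weight 2 when it occurs once and weight $(3-\delta)/2$ when it occurs twice. This gives

$$|\partial_{t_1}\mathcal J|+|\partial_{t_2}\mathcal J|\le C\zeta^2,\qquad |\partial_{t_1}\mathcal T|+|\partial_{t_2}^2\mathcal T|\le C\zeta^{3-\delta}.$$

Equation (9) holds for three states: the given state at $(1,1)$, its charge conjugate at $(1,-1)$, and the AdS vacuum at $(0,0)$. By (R2) and (R3),

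$$\begin{aligned}
\zeta^3\hat J&=\mathcal J(1,1)-\mathcal J(0,0)+O(\zeta^3)=O(\zeta^2),\\
\zeta^4\hat T&=\tfrac12\big[\mathcal T(1,1)+\mathcal T(1,-1)\big]-\mathcal T(0,0)+O(\zeta^3)=O(\zeta^{3-\delta}).
\end{aligned}$$

Differentiating along the flow of §2.3 preserves the weights of $V_1$ and $V_2$, and otherwise adds only directions of weight zero. The same bounds therefore hold for $K+1$ derivatives. This proves Proposition 1. ∎

## 3 Solution of the field equations

### 3.1 Prescribed sources

Gauss's law and the $tt$ and $ll$ Einstein equations are equivalent to

$$\begin{gathered}
\dot u=E-gu,\qquad \dot E=n-2hE,\qquad \dot a=h\big(\rho+\tfrac12E^2-3a\big),\\
h^2=r^{-2}+1-a,\qquad 2hg=2+a+p-\tfrac12E^2,
\end{gathered}\tag{10}$$

with $(n,\rho,p)=(n_q,\rho_q,p_q)$. We first solve them with the prescribed sources

$$n=\bar n+u^{2+\delta}f_n(\xi),\qquad \rho=3\bar p+u^{3+\delta}f_\rho(\xi),\qquad p=\bar p+u^{3+\delta}f_p(\xi).\tag{11}$$

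Here $\bar n=\lambda u^3/3$ and $\bar p=\lambda u^4/12$ are the fluid values. The function $f$ is smooth and even, with $|f|\le\eta\le1$.

Regularity at the center gives

$$E(r)=r\int_0^1s^2\,\frac{n}{\dot r}(sr)\,ds,\qquad a(r)=\int_0^1s^2\big(\rho+\tfrac12E^2\big)(sr)\,ds.\tag{12}$$

A contraction argument for small $r$ then yields a unique smooth solution for each $u(0)=u_0>0$. It depends continuously on $(u_0,f)$.

### 3.2 The outer region

**Lemma 3.** There is $c_0(\lambda,\delta)>0$ with the following property. Suppose that the values at some radius $r_s$ satisfy

$$u_s+|E_s|/u_s+|a_s|<c_0.\tag{13}$$

Then the solution extends to $r=\infty$. With $x=\langle r_s\rangle/\langle r\rangle$, it obeys

$$\tfrac12u_sx\le u\le2u_sx,\qquad |E|\le(|E_s|+Cu_s^2)x^2,\qquad |a|\le(|a_s|+Cu_s^3+CE_s^2)x^3.$$

Moreover $u\langle r\rangle=Y(1+O(x))$ for some $Y>0$, and $r^2E$ and $r^3a$ have finite limits.

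*Proof.* Work on an interval where the bounds on $u$ hold and $|a|\le1/2$. There $\dot r\asymp\langle r\rangle$. Integrate

$$\frac{d(r^2E)}{dr}=\frac{r^2n}{\dot r},\qquad \frac{d(r^3a)}{dr}=r^2\big(\rho+\tfrac12E^2\big),$$

using $\int_{r_s}^\infty x^\delta\,dr/\langle r\rangle\le C$. This gives the bounds on $E$ and $a$. It follows that

$$\frac{d}{dr}\ln(u\langle r\rangle)=\frac{E}{u\dot r}-\frac{r(2+b)}{2\dot r^2}+\frac{r}{\langle r\rangle^2}=O\!\left(\frac{c_0x}{\langle r\rangle}\right).$$

For small $c_0$ the assumed bounds are strictly improved, so they hold for all $r\ge r_s$. All three integrals converge at infinity. ∎

The limit $Y=\lim ur$ is the value of $\epsilon\mu R$ for this solution.

### 3.3 The inner region

Assume $\lambda>27$ and set $u_1=\sqrt{18/\lambda}$. For $u\le u_1$ we have $u^2<2/3$ and $\bar p<1$. Define

$$\bar g=\frac{2+a+\bar p-E^2/2}{2h},\qquad W=h-\bar g+uE.$$

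Using $\bar g$ in place of $g$ avoids differentiating $f$.

**Lemma 4.** For small $\eta$, and as long as $0<u\le u_1$,

$$h>\tfrac15,\qquad E\ge-C\eta,\qquad W\ge-C\eta,\qquad E^2\le6\bar p+C\eta.$$

*Proof.* Work on an initial interval where $h\ge1/5$. There (10) shows that $E$, $a$ and $g$ are bounded, and that $E\ge-C\eta$. Differentiating the two constraints in (10) gives, up to errors $O(\eta)$,

$$\dot h=h\bar g-h^2-2\bar p,\qquad \dot{\bar g}=3+3\bar p+\tfrac12E^2-\bar g^2-2h\bar g.\tag{14}$$

With $\Xi=E^2-6\bar p$, and to the same accuracy, it follows that

$$\begin{aligned}
\dot u&=(1-u^2)E-uh+uW,\\
\dot W&=r^{-2}-(2h+\bar g)W,\\
\dot\Xi&=-4h\,\Xi-2\bar nE(2-3u^2)-24\bar pW.
\end{aligned}\tag{15}$$

Near the center $W>0$. Wherever $W<0$ we have $2h+\bar g=3h+uE-W\ge1/2$. Hence $W\ge-C\eta$. The last equation now gives $\dot\Xi\le-4h\Xi+C\eta$. Since $\Xi(0)<0$, we obtain $\Xi\le C\eta$.

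Finally, the constraints give the identity

$$3h^2+2huE=r^{-2}+3+\bar p-\tfrac12E^2+2hW.$$

Suppose $h=1/5$. Since $uE\le2+C\eta$, the left side is at most $23/25+C\eta$. The right side is at least $3-2\bar p-C\eta\ge1-C\eta$. So $h$ never reaches $1/5$. ∎

Next we find a constant $0<u_2<u_1/4$ such that, for $\eta\le u_2^4$, condition (13) holds at the first point where $u\le u_2$, provided $u$ has not exceeded $u_1$.

If that point is the center, then $E=0$ and $a=\rho/3$, and the claim is clear. Otherwise $u_s=u_2$, and Lemma 4 gives $|E_s|\le Cu_2^2$. Before that point $\dot u\ge-Cu$, so $u\le u_2e^{CD}$ within a distance $D$ of it. Since $h>1/5$, the region farther in has weight at most $e^{-3D/5}$ in the average (12). Thus

$$|a_s|\le C\big(u_2^3e^{3CD}+e^{-3D/5}\big).$$

Taking $D$ large and then $u_2$ small proves the claim.

Every solution with $0<u_0\le u_1$ now has one of three types.

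- **I.** It reaches $u\le u_2$ without having exceeded $u_1$. Lemma 3 then applies.
- **II.** It exceeds $u_1$ first.
- **III.** It stays in $(u_2,u_1]$ for all $l$.

Set $Y=\infty$ for types II and III.

**Lemma 5.** For small $\eta$, the function $Y(u_0,f)$ is continuous with values in $(0,\infty]$. It satisfies $Y\le2u_0$ for $u_0\le u_2$, and $Y(u_1,f)=\infty$.

*Proof.* We first show that solutions of types I and III stay below $u_1-c$. If not, there is a sequence of them with $\eta\to0$, and there are points at which $u\to u_1$. By Lemmas 3 and 4, a subsequence converges near these points to a solution with $f=0$ that has a local maximum $u=u_1$. If the points escape to infinity, the limit has $r^{-2}=0$.

At a critical point away from the center $E=gu$, and (14) gives

$$\ddot u=u\Big[\tfrac{\lambda}{3}u^2-3-\tfrac{\lambda}{4}u^4+g^2\big(1-\tfrac12u^2\big)\Big].$$

At the center, (12) gives the same formula with $g=0$ and with $3\ddot u$ on the left. At $u=u_1$ the bracket is at least

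$$3-\frac{81}{\lambda}>0.$$

This contradicts maximality.

It follows that $u_0=u_1$ has type II. It also follows that type I is an open condition, and Lemma 3 makes $Y$ continuous on it. Type II is open as well. If data of type I approach data of type III, then $r_s\to\infty$, and so $Y\ge u_2\langle r_s\rangle/2\to\infty$. The bound for $u_0\le u_2$ is Lemma 3 with $r_s=0$. ∎

By Lemmas 3 and 4, all solutions of type I satisfy (B1) and (B2) with the same constants.

For $\lambda\le27$ there is a substitute for this subsection. Let $(0,u_*)$ be the maximal interval of central values whose solutions with $f=0$ reach (13), and let $Y_{\max}(\lambda)$ be the supremum of $Y$ on it. Given $Y_1<Y_{\max}$, choose $u_1<u_*$ with $Y(u_1,0)>Y_1$.

Small values of $u_0$ satisfy (13) at the center. The remaining values in $(0,u_1]$ lie in a compact set. So, by continuous dependence, for small $\eta$ their solutions reach (13) at bounded radius, with $u$ and $h$ bounded below until then. Hence (B1) and (B2) hold uniformly, $Y$ is continuous, and $Y(u_1,f)>Y_1$.

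### 3.4 Self-consistency

Given $N$, choose

$$M=2N(N+2),\qquad \delta=\frac{1}{4M},\qquad K=24(N+2)+1,$$

and then fix $\eta$ as above. The currents lose derivatives, so we insert a smoothing operator, as in Nash-Moser theory. We smooth only on scales much shorter than $\sigma$.

Let $\varphi$ be smooth, even and supported in $[-1,1]$, with unit integral and vanishing moments of orders $1,\dots,K$. Let $S$ be convolution in $\xi$ with $\Lambda\varphi(\Lambda\xi)$. Taylor's theorem gives

$$\|f-Sf\|_{C^1}\le C\Lambda^{1-K}\|f\|_{C^K}=C\epsilon^{N+2}\|f\|_{C^K}.\tag{16}$$

Let $\mathcal K$ be the set of smooth even $f:\mathbb R\to\mathbb R^3$ such that, for all $k\ge0$,

$$\sup|\partial_\xi^kf|\le\eta\,\Lambda^j\,\frac{\|\varphi^{(j)}\|_1}{\|\varphi\|_1},\qquad j=\max(k-K,0).$$

This set is convex, and it is compact for smooth convergence on bounded intervals. The operator $S$ maps every even function of $C^K$ norm at most $\eta/\|\varphi\|_1$ into $\mathcal K$.

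If $f\in\mathcal K$ and $\epsilon/2\le Y<\infty$, the solution is admissible. Only (B3) remains to be checked. Where $r\ge\sigma$, the quantity $\sigma h$ is bounded. The equations for $\ln u$, $E/u^2$ and $a/u^3$ in the variable $\xi$ then have bounded coefficients, and (B3) follows by repeated differentiation. Where $r<\sigma$, the same induction uses (12). The bound for $b$ follows from $b=a+p-E^2/2$.

For a ground state $\Pi$ on this background, define

$$\Delta_\Pi=\left(\frac{n_q-\bar n}{u^{2+\delta}},\ \frac{\rho_q-3\bar p}{u^{3+\delta}},\ \frac{p_q-\bar p}{u^{3+\delta}}\right).$$

Exact self-consistency would mean $f=\Delta_\Pi$. By (6),

$$|\partial_\xi^k\Delta_\Pi|\le C\big(u^{1-\delta}+\epsilon\,u^{-2\delta}\big),\qquad k\le K.\tag{17}$$

Let $\chi$ be a fixed smooth function of $u/\epsilon^M$, equal to 0 for $u\le\epsilon^M$ and to 1 for $u\ge2\epsilon^M$. On its support the second term in (17) is at most $C\epsilon^{1/2}$. The first term is small where $u$ is small. Where $u\ge c$, Proposition 1 says that $\Delta_\Pi\to0$. Therefore

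$$\|\chi\Delta_\Pi\|_{C^K}\to0\quad\text{as }\epsilon\to0,\quad\text{uniformly in }u_0,\ f,\ \Pi.\tag{18}$$

In particular, $S(\chi\Delta_\Pi)\in\mathcal K$ for all $\epsilon$ below a threshold that does not depend on $Y$.

Now prescribe $\mu R\ge1$ and put $Y_*=\epsilon\mu R$. If $\lambda\le27$, assume $Y_*\le Y_1$. Choose $u_->0$ so small that $Y(u_-,f)<Y_*$ for all $f$, and let $I=[u_-,u_1]$. Choose a continuous function $0\le\Theta\le1$, supported in $(Y_*/2,2Y_*)$, with $\Theta(Y_*)=1$.

We define a set-valued map of $I\times\mathcal K$ to itself by

$$\begin{aligned}
u_0&\mapsto\text{the point of }I\text{ nearest to }u_0+\arctan(Y_*-Y),\\
f&\mapsto\big\{\Theta(Y)\,S(\chi\Delta_\Pi):\ \Pi\text{ a ground state}\big\}.
\end{aligned}$$

The second line means $\{0\}$ when $\Theta(Y)=0$. The values are nonempty and convex, because the currents are affine in $\Pi$.

The graph is closed. To see this, fix $\epsilon$ and let $(u_0,f)$ converge, with $Y$ in $[Y_*/2,2Y_*]$. The backgrounds converge smoothly on compact sets. By (5), with $R$ normalized to one, the coefficients of $H$ converge uniformly up to the boundary. So $H$ converges in the norm resolvent sense, and every weak limit of ground states is a ground state. Along a subsequence the Green's functions converge weakly. As in §2.4, (7) and (8) then give locally uniform convergence of the currents. Where $\Theta(Y)\to0$, closedness is immediate.

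The Kakutani-Fan-Glicksberg theorem [14] gives a fixed point for any self-map of a compact convex subset of a locally convex space that has closed graph and nonempty convex values. At our fixed point, $u_0$ cannot be an endpoint of $I$, because both endpoints are moved inward. Hence

$$Y=Y_*,\qquad f=S(\chi\Delta_\Pi)\tag{19}$$

for some ground state $\Pi$.

### 3.5 The remaining error

At the fixed point,

$$\Delta_\Pi-f=(1-S)(\chi\Delta_\Pi)+(1-\chi)\Delta_\Pi.$$

The first term is $O(\epsilon^{N+2})$ in $C^1$, by (16). The second is supported where $u\le2\epsilon^M$, and by (17) it is $O(u^{-2\delta})$, as is its $\xi$-derivative. On that region $u^{1/N-\delta}\le C\epsilon^{N+2}$. Hence

$$|n_q-n|\le C\epsilon^{N+2}u^{2-1/N},\qquad |\rho_q-\rho|+|p_q-p|\le C\epsilon^{N+2}u^{3-1/N},\tag{20}$$

and the same bounds hold for one $\xi$-derivative.

Let $p^\perp$ be the transverse pressure demanded by the angular Einstein equation. The Bianchi identity reads

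$$\dot p+g(\rho+p)+2h(p-p^\perp)=nE.$$

By (R2), the quantum currents obey the same identity. Subtract the two, and use $h\ge1/C$ and $1/\sigma\le C/\epsilon$. This gives

$$|p_q^\perp-p^\perp|\le C\epsilon^{N+1}u^{3-1/N}.\tag{21}$$

## 4 Results and discussion

Recall that $\epsilon=\kappa/qL$, that $\lambda=q^4L^2/\pi^2\kappa^2$, and that $u/\epsilon=\beta\Phi$ is the local Fermi momentum.

**Theorem.** Fix $\lambda>27$ and an integer $N\ge1$. There is $\epsilon_0(\lambda,N)>0$ with the following property. For every $\epsilon<\epsilon_0$ and every $\mu R>0$, there are a background (2) with that value of $\mu R$ and a ground state of the massless Dirac field on it such that:

**(a)** The background is smooth, horizonless and asymptotically AdS, with finite mass and charge. Its curvature and $u$ are bounded independently of $\epsilon$ and $\mu R$.

**(b)** At every point, in the static orthonormal frame,

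$$\begin{aligned}
\epsilon\,\big|\nabla_\mu F^{\mu\nu}-q^2J^\nu\big|&\le\epsilon^Nu^{2-1/N},\\
\big|G_{\mu\nu}-3g_{\mu\nu}-\kappa^2(T_{\mu\nu}+T^{(A)}_{\mu\nu})\big|&\le\epsilon^Nu^{3-1/N}.
\end{aligned}$$

**(c)** Let $\epsilon\to0$ and $\epsilon\mu R\to\infty$ at any relative rate. The star has an inner region of proper radius $\asymp\ln(\epsilon\mu R)$. At points of this region whose distances from the center and from its edge both diverge, the background tends to the Lifshitz solution

$$u^2=1-\frac1z,\qquad h^2=\frac{6}{z^2+2z+3},\qquad g=zh,\qquad \lambda=\frac{36z^2}{(z-1)(z^2+2z+3)}.$$

For $0<\lambda\le27$ and any $Y_1<Y_{\max}(\lambda)$, parts (a) and (b) hold for $\epsilon\mu R\le Y_1$, with $\epsilon_0$ depending also on $Y_1$.

*Proof of (a) and (b).* For $\mu R<1$, global AdS with constant potential is an exact solution, since its lowest particle level is $3/(2R)$ [1]. For $\mu R\ge1$, take the fixed point (19). Equations (20) and (21) give (b) for small $\epsilon$.

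Lemma 3 gives finite mass and charge. Since $f$ vanishes at large $r$, the equations for $ru$, $r^2E$ and $r^3a$ are analytic in $1/r$ there, so the conformal boundary is smooth. The curvature is determined by $a$, $b$, $E$, $\rho$ and $p^\perp$. These are bounded by (B1), (11), (6) and (21).

*Proof of (c).* The inner region is $r<r_s$, where $\langle r_s\rangle\asymp Y$. Since $h\asymp1$ for $r\ge1$, its proper radius is $\asymp\ln Y$.

By (18), $\sup|f|\to0$. Any limit about the points in question therefore solves the fluid equations for all $l\in\mathbb R$, with $r^{-2}=0$ and $u_2\le u\le u_1$. It obeys the bounds of Lemma 4 with $\eta=0$, and it has $a\ge0$ and $E\ge c$. In particular $2hg\ge2-2\bar p>0$. By (15), boundedness of $W$ as $l\to-\infty$ then forces $W=0$.

Put $e=E/h$, and let a prime denote $d/d\ln r$. The equations reduce to

$$u'=(1-u^2)e-u,\qquad e'=\frac{(\bar n+2\bar pe)(3+2ue+e^2/2)}{3+\bar p}-2e-ue^2.$$

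On the curve $u'=0$ we have $e=zu$, with $z=1/(1-u^2)$. There $e'$ is a positive multiple of

$$\lambda\big(z+1+z^{-1}-3z^{-2}\big)-36.$$

This function has positive derivative for $z>1$ and exactly one zero. So the strip $0<u<1$, $e>0$ contains a single equilibrium, the one stated in (c). Since $\partial u'/\partial e>0$, its Jacobian determinant is negative, and it is a saddle.

A periodic orbit or a homoclinic loop would have to enclose another equilibrium. By the Poincaré-Bendixson theorem, the saddle is therefore the only complete orbit that stays in a compact part of the strip. ∎

The solution in (c) is the massless Lifshitz fluid of [2]. Here it arises as the interior of a star with a smooth center, a discrete spectrum and a fully quantized source. The geometry differs from AdS at order one.

The accuracy in (b) resolves the quantum effects. A single fermion in an AdS volume contributes $O(\epsilon^3)$ to the first equation, and the conformal anomaly contributes $O(\epsilon^4)$ to the second. Both exceed the error once $N\ge5$.

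The gravitating quantum stars displayed in [1] have $q^2=1$ and $\kappa^2/L^2=0.1$, so $\lambda\approx1$. The singularity found there does not conflict with the theorem. The theorem shows that, at weak coupling, it is no obstruction once $\lambda>27$: the sphere then serves as an infrared regulator at every $\mu R$.

Proposition 1 answers the question of [1] about the Thomas-Fermi approximation in this regime. Wherever $u\ge c$, that approximation becomes exact as $\epsilon\to0$, even though the dual operator keeps dimension $3/2$. No large mass is needed.

Several questions remain.

- **Exact solutions.** Our backgrounds solve (19) exactly, but they solve (1) only to order $\epsilon^N$. Removing $S$ would probe arbitrarily high momenta, including the Landau pole, and we do not know whether it can be done.
- **Constants.** We have not computed $\epsilon_0$, and we do not claim that 27 is the best threshold.
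- **Few Fermi surfaces.** Large stars at small $\epsilon$ have many occupied bands. The single-band regime studied in [9] is not covered at infinite volume.
- **Stability.** We have not proved uniqueness or compared free energies with those of black holes.

## A The model Green's function

Here we prove Lemma 2.

**The inverse.** Introduce the norms

$$|\psi|_\nu=\|\omega^{\nu-2}\psi\|_{L^2}+\|\omega^{\nu-1}\partial\psi\|_{L^2},\qquad |\phi|'_\nu=\|\omega^{\nu-1}\phi\|_{L^2}.$$

We claim that $|P_\flat^{-1}\phi|_\nu\le C|\phi|'_\nu$ for $\delta/2\le\nu\le3-\delta/2$.

On the half space, reflection combined with $\Gamma$ reduces the problem to the full space. Antiperiodicity removes the zero frequency, so $P_\flat^{-1}$ maps $L^2$ to $H^1$. Its kernel and the gradient of its kernel are bounded by $C|x-x'|^{-3}$ and $C|x-x'|^{-4}$, and they decay exponentially at large distance.

Divide $X$ into dyadic shells of $\omega$. The blocks of $P_\flat^{-1}$ between equal or adjacent shells are uniformly bounded in these norms, by Young's inequality and the $H^1$ bound. Now take a source shell $\omega\sim\omega_2$ and a nonadjacent target shell $\omega\sim\omega_1$. The weighted Hilbert-Schmidt norm of that block is at most

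$$C\,\frac{\omega_1^{\nu}\,\omega_2^{3-\nu}}{\max(\omega_1,\omega_2)^3}.$$

This decays geometrically in both directions, so Schur's test proves the claim.

Directly from the definitions,

$$|V\psi|'_{\nu-w}\le C\|V\|_w\,|\psi|_\nu.\tag{22}$$

A Neumann series therefore extends both the weighted bound and the $L^2\to H^1$ bound to $P_\flat+V$, when $\|V\|_0$ is small.

**The singular part.** We use the momentum-space parametrix of [15], which also underlies the adiabatic expansion in [1]. In the coordinates $(x-y)/\zeta$, Taylor expand the operator as $\sum P_j$, where $P_j$ raises the degree of homogeneity by $j-1$. In Fourier space set

$$Z_0=P_0^{-1},\qquad Z_j=-P_0^{-1}\sum_{i=1}^jP_iZ_{j-i},\qquad j\le5.$$

Each $Z_j$ is homogeneous of degree $-1-j$. After small momenta are cut out, its Fourier transform is the sum of a homogeneous function of degree $j-3$, a polynomial times a logarithm, and a smooth function.

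Sum these terms, cut the sum off inside $B$, and undo the rescaling. The result $Z_V$ satisfies

$$(P_\flat+V)Z_V=\delta_y+Q_V.$$

The error $Q_V$ is supported in $B$. The uncancelled singular terms have degree at least two, so $\zeta^4Q_V$ is bounded in the rescaled $C^1$ norm.

The symbols $Z_j$ are rational in the Taylor coefficients, and $Q_V$ is affine in the Taylor remainder. Hence $\zeta^4Q_V$, and the constant terms of $\zeta^3Z_V$ and $\zeta^4\partial Z_V$, have bounded derivatives of all orders with respect to the rescaled coefficients in $C^8(B)$. Each derivative in a direction $V_i$ gains a factor $\zeta^{w_i}\|V_i\|_{w_i}$. This proves (7) for the contribution of $Z_V$.

**The remainder.** We have $G_V=Z_V-\psi$, where $\psi=(P_\flat+V)^{-1}Q_V$. Normalize $\|V_i\|_{w_i}=1$. For a set $A$ of indices, let a subscript $A$ denote differentiation in the directions $V_i$ with $i\in A$, and let $w_A=\sum_{i\in A}w_i$. Then

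$$(P_\flat+V)\psi_A=Q_A-\sum_{i\in A}V_i\,\psi_{A\setminus i}.\tag{23}$$

Take $\nu=3-\delta/2$, so that every $\nu-w_A$ lies in the allowed range. The preceding paragraph gives $|Q_A|'_{\nu-w_A}\le C\zeta^{\nu-3}$. By (22) and induction on $A$,

$$|\psi_A|_{\nu-w_A}\le C\zeta^{\nu-3}.$$

The root mean square of $\psi_A$ on $B$ is therefore at most $C\zeta^{w_A-3}$. Apply interior Schauder estimates to (23), inductively on nested balls. They give

$$\zeta^3|\psi_A(y)|+\zeta^4|\partial\psi_A(y)|\le C\zeta^{w_A},$$

which completes the proof of (7). ∎
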